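\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nb}{N_{[\ ]}}

\title{Pascal's Rule, a Short Proof for Bracketing Covers, and Applications to General Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bound of Gnewuch, Pasing and Wei{\ss} for the bracketing number of anchored boxes in $[0,1]^d$. A single cut through the cube shows that bracketing numbers satisfy Pascal's rule as an inequality. Hence $\binom{\lceil d/\delta\rceil}{d}$ brackets of weight at most $\delta$ cover the cube. This implies their bound for all $d$ and $\delta$, as well as its later sharpening by Gnewuch. The same cut works for every Borel probability measure on $\R^d$, and it also leads to a smaller bound for unanchored boxes.
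\end{abstract}

\section{Introduction}

Pascal's treatise on the arithmetical triangle, printed in 1665, is built on the rule
\begin{equation}\label{eq:pascal}
\binom{m}{d}=\binom{m-1}{d}+\binom{m-1}{d-1}.
\end{equation}
A counting problem that splits in the same way can be estimated by binomial coefficients; the inductive proof of the Sauer--Shelah lemma is a familiar example, cf.\ \cite{Sau72}. In this note we show that covering the unit cube by brackets is such a problem. We first fix the notation and review what is known.

\paragraph{Bracketing numbers.}
For $x\in[0,1]^d$ let $V(x):=x_1\cdots x_d$ be the volume of the anchored box $[0,x]$. If $x,y\in[0,1]^d$ satisfy $x\le y$ in every component, we call $[x,y]:=[x_1,y_1]\times\cdots\times[x_d,y_d]$ a \textbf{bracket} and $V(y)-V(x)$ its \textbf{weight}. A \textbf{$\delta$-bracket} is a bracket of weight at most $\delta$. The \textbf{bracketing number} $\Nb(d,\delta)$ is the least number of $\delta$-brackets with union $[0,1]^d$.

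Gnewuch \cite[Theorem~1.15]{Gne08} proved $\Nb(d,\delta)\le 2^{d-1}\frac{d^d}{d!}(\delta^{-1}+1)^d$, and Pasing and Wei{\ss} \cite{PW20} essentially halved this estimate. The main result on bracketing numbers of Gnewuch, Pasing and Wei{\ss} reads as follows.

\begin{theorem}[\cite{GPW21}, Theorem~2.5]\label{thm:GPW}
If $d\in\N$ and $0<\delta<1$, then
\[
\Nb(d,\delta)\le\max\left(1.1^{d-101},1\right)\frac{d^d}{d!}\,(\delta^{-1}+1)^d.
\]
\end{theorem}

Its proof starts from a recursion of \cite{Gne08} that involves all lower dimensions. It estimates the resulting power sums by a generalized Faulhaber inequality and then compares two polynomials in $\delta^{-1}$ coefficient by coefficient, in part by computer. A second proof, the simplest earlier one that we know, comes with the following sharper result.

\begin{theorem}[\cite{Gne24}, Theorem~2.9]\label{thm:Gne}
If $d\ge3$ and $0<\delta\le1$, then
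\[
\Nb(d,\delta)\le\frac{d^d}{d!}\,\delta^{-d}.
\]
\end{theorem}

This is the work closest to ours. It analyzes an algorithm of Thi\'emard \cite{Thi01}, which splits a box into as many as $d+1$ boxes at a point determined by a root of a quotient of volumes. The argument takes Thi\'emard's formulas for the splitting points and weights and derives a recursion for the splitting parameter. It then proves a monotonicity lemma to identify the longest branch of the algorithm, bounds the length of that branch, and counts the leaves of a triangular tree. The outcome is
\begin{equation}\label{eq:binom}
\Nb(d,\delta)\le\binom{\lceil d/\delta\rceil}{d},
\end{equation}
from which both theorems follow. So the estimate \eqref{eq:binom} is due to Gnewuch, and counting brackets by a binomial coefficient goes back to Thi\'emard.

Our contribution is a direct proof of \eqref{eq:binom} with a different cover, see Theorem~\ref{thm:main}. We write the admissible weight as $d/m$ and cut off one slab of thickness $1/m$. The slab is an instance of the same problem with parameters $(m-1,d-1)$, and the rest of the cube is an instance with parameters $(m-1,d)$. Now \eqref{eq:pascal} finishes the proof. The argument takes a few lines and uses no earlier result on brackets.

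Recently, Suzuki \cite{Suz26} showed that $\Nb(d,\delta)\ge\delta^{-d}$, and that $\delta^d\Nb(d,\delta)\to1$ as $\delta\to0$ for fixed $d$. His two constructions, based on local grids and on logarithmic shells, beat \eqref{eq:binom} for small $\delta$. We do not recover those sharper estimates.

\paragraph{Discrepancy.}
The corners of a family of $\delta$-brackets covering the cube provide finitely many test boxes that determine the star-discrepancy of any point set up to an error $\delta$, see \cite{DGS05}. Together with dyadic chaining \cite{Ais11}, this yields $N$-point sets with star-discrepancy at most $C\sqrt{d/N}$. The value $C=2.4968$ was obtained in \cite{GPW21}, and $C=2.3463$ in \cite{Suz26}. The discrepancy results of \cite{GPW21} use Theorem~\ref{thm:GPW} only as a bound on cardinalities, so our proof can be substituted there without any other change.

For discrepancies with respect to other measures or to unanchored boxes one needs the corresponding brackets. In Section~\ref{sec:appl} we extend \eqref{eq:binom} to arbitrary probability measures (Theorem~\ref{thm:measure}). As a consequence, the bound for unanchored boxes that results from \cite{Gne24} can be divided by $\binom{2d}{d}$ (Corollary~\ref{cor:boxes}).

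\section{Bracketing Numbers via Pascal's Rule}

We begin with a picture of the cover in the plane, which serves only as motivation. The complete proof of Theorem~\ref{thm:GPW} consists of Lemma~\ref{lem:cut} and the short induction that follows it.

\subsection{The Cover in Dimension $d=2$}

Let $m\ge2$. Take the bracket $[0,2/m]\times[0,1]$, which has weight $2/m$, and for $k=3,\ldots,m$ divide the strip $[(k-1)/m,k/m]\times[0,1]$ horizontally into $k-1$ equal parts. The $\ell$-th part from the bottom has weight
\[
\frac km\cdot\frac{\ell}{k-1}-\frac{k-1}{m}\cdot\frac{\ell-1}{k-1}
=\frac1m\left(1+\frac{\ell}{k-1}\right)\le\frac2m.
\]
Altogether we have used $1+2+\cdots+(m-1)=\binom m2$ brackets. The last strip carries a one-dimensional cover, and the remainder is a compressed copy of the cover for $m-1$, see Figure~\ref{fig:cover}. This structure persists in every dimension.

\begin{figure}[ht]
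\centering
\begin{tikzpicture}[scale=0.75]
\fill[gray!25] (5,0) rectangle (6,6);
\draw[thick] (0,0) rectangle (6,6);
\foreach \n in {2,...,5}{
  \draw (\n,0)--(\n,6);
  \node[below] at (\n,0) {$\frac{\n}{6}$};
  \foreach \p in {1,...,\n}{
    \draw (\n,{6*\p/\n})--({\n+1},{6*\p/\n});
  }
}
\node[below] at (0,0) {$0$};
\node[below] at (6,0) {$1$};
\end{tikzpicture}
\caption{For $m=6$ there are $\binom52$ white and $\binom51$ shaded brackets.}
\label{fig:cover}
\end{figure}

\subsection{The Proof for Arbitrary Dimension}

\paragraph{Main result on bracketing numbers.}
We prove Theorem~\ref{thm:GPW} in the following stronger form.

\begin{theorem}\label{thm:main}
If $d\in\N$ and $0<\delta\le1$, then
\[
\Nb(d,\delta)\le\binom{\lceil d/\delta\rceil}{d}\le\frac{d^d}{d!}\left(\delta^{-1}+\frac1d\right)^d.
\]
\end{theorem}

All the geometry is contained in one lemma.

\begin{lemma}\label{lem:cut}
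For integers $1<d<m$ we have
\[
\Nb\Big(d,\frac dm\Big)\le\Nb\Big(d,\frac{d}{m-1}\Big)+\Nb\Big(d-1,\frac{d-1}{m-1}\Big).
\]
\end{lemma}

\begin{proof}
Put $t:=\frac{m-1}{m}$ and cut the cube along the hyperplane $x_1=t$.

Take a cover of $[0,1]^d$ by $\frac{d}{m-1}$-brackets and multiply all first coordinates by $t$. This multiplies every weight by $t$, so it gives a cover of $[0,t]\times[0,1]^{d-1}$ by $\frac dm$-brackets.

Take a cover of $[0,1]^{d-1}$ by $\frac{d-1}{m-1}$-brackets $[x,y]$. The brackets $[t,1]\times[x,y]$ cover $[t,1]\times[0,1]^{d-1}$, and their weights are
\[
V(y)-tV(x)=(1-t)V(y)+t\big(V(y)-V(x)\big)\le\frac1m+\frac{d-1}{m}=\frac dm.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $m$ that $\Nb(d,d/m)\le\binom md$ for all $1\le d\le m$. For $d=m$ the cube itself is a $1$-bracket. For $d=1$ take $m$ intervals of length $1/m$. For $1<d<m$ apply Lemma~\ref{lem:cut}, the induction hypothesis and \eqref{eq:pascal}.

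Now choose $m:=\lceil d/\delta\rceil$. Then $m\ge d$ and $d/m\le\delta$, whence
\[
\Nb(d,\delta)\le\binom md\le\frac{m^d}{d!}\le\frac{(d/\delta+1)^d}{d!}=\frac{d^d}{d!}\left(\delta^{-1}+\frac1d\right)^d.\qedhere
\]
\end{proof}

Since $1/d\le1$ and $\max(1.1^{d-101},1)\ge1$, Theorem~\ref{thm:GPW} is proved.

\begin{remark}\label{rem:amgm}
Theorem~\ref{thm:Gne} follows too, by the same last step as in \cite{Gne24}. For $d\ge3$ the numbers $m,m-1,\ldots,m-d+1$ have arithmetic mean $m-\frac{d-1}{2}\le m-1<d/\delta$. So their product is at most $(d/\delta)^d$, and $\binom md\le\frac{d^d}{d!}\delta^{-d}$.
\end{remark}

\begin{remark}
Rescaling brackets and inducting on the dimension are standard devices, used in \cite{Gne08,GPW21}. What shortens the proof is that the weight $d/m$ changes together with the dimension, so that both parts of the cube are again of the same type and no rounding occurs inside the induction.

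The resulting cover is explicit. Unwinding the induction gives one bracket $[x,y]$ for each integer sequence $m+1=k_0>k_1>\cdots>k_d\ge1$, namely
\[
y_i=\frac{k_i}{k_{i-1}-1},\qquad
x_i=\begin{cases}\dfrac{k_i-1}{k_{i-1}-1}&\text{if }k_i>d-i+1,\\[2ex] 0&\text{if }k_i=d-i+1.\end{cases}
\]
A bracket containing a given $z\in[0,1]^d$ is found in $d$ steps by setting $k_i:=\max\{d-i+1,\lceil(k_{i-1}-1)z_i\rceil\}$.
\end{remark}

\paragraph{Faulhaber's inequality.}
The generalized Faulhaber inequality was not needed above. As it is of independent interest, we note that it is an instance of the classical Euler--Maclaurin formula. A related telescoping argument appears in \cite[Section~4.3]{Suz26}.

\begin{proposition}[\cite{GPW21}, for $r\le1$]
For $j,n\in\N$ and $r\ge0$ we have $\sum_{i=1}^n(i+r)^j\le F(n+r)$, where
\[
F(x):=\frac{x^{j+1}}{j+1}+\frac{x^j}{2}+\frac{jx^{j-1}}{12}.
\]
\end{proposition}

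\begin{proof}
Let $f(x):=x^j$. For $x\ge0$, four integrations by parts give
\[
F(x+1)-F(x)-f(x+1)=\frac1{24}\int_0^1s^2(1-s)^2f^{(4)}(x+s)\,\mathrm ds\ge0.
\]
Sum over $x=r,r+1,\ldots,r+n-1$ and use $F(r)\ge0$.
\end{proof}

\section{Application to General Measures and Boxes}\label{sec:appl}

The cut in Lemma~\ref{lem:cut} does not depend on the product structure of Lebesgue measure. For a general measure we remove a slab of mass $1/m$ instead of a slab of thickness $1/m$.

\subsection{Bounds for Arbitrary Measures}

By an \textbf{orthant} in $\R^d$ we mean a product $I_1\times\cdots\times I_d$ in which each factor is $\emptyset$, $\R$, or of the form $(-\infty,a)$ or $(-\infty,a]$. Given a measure $\mu$, a pair of sets $L\subseteq U$ has \textbf{weight} $\mu(U\setminus L)$, and it \textbf{encloses} a set $A$ if $L\subseteq A\subseteq U$.

\begin{theorem}\label{thm:measure}
Let $\mu$ be a Borel probability measure on $\R^d$ and $0<\delta\le1$. There are at most $\binom{\lceil d/\delta\rceil}{d}$ pairs of orthants, each of weight at most $\delta$, such that every orthant is enclosed by one of them.
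\end{theorem}

\begin{proof}
After multiplying $\mu$ by $m:=\lceil d/\delta\rceil$, it suffices to prove the following claim for all integers $0\le d\le m$: if $\mu$ has total mass $m$, then at most $\binom md$ pairs of weight at most $d$ suffice. We use induction on $m$. For $d=0$ the space $\R^0$ is a point and is its only orthant, so the pair $(\R^0,\R^0)$ will do. For $d=m$ take $(\emptyset,\R^d)$.

Let $0<d<m$. Choose a quantile $t\in\R$ with
\[
\mu(\{x_1<t\})\le m-1\le\mu(\{x_1\le t\}),
\]
and put $H:=\{x_1<t\}$. Let $\nu:=\mu|_H+\theta\,\mu|_{\{x_1=t\}}$, where $\theta\in[0,1]$ is chosen so that $\nu$ has total mass $m-1$. Then $\mu-\nu$ is a nonnegative measure of mass $1$. We sort the orthants $I_1\times\cdots\times I_d$ according to whether $t\in I_1$.

Those with $t\notin I_1$ lie in $H$. The induction hypothesis for $\nu$ provides at most $\binom{m-1}{d}$ pairs $(L,U)$, and the pairs $(L\cap H,U\cap H)$ still enclose these orthants. Since $\mu=\nu$ on $H$, they have $\mu$-weight at most $d$.

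Those with $t\in I_1$ satisfy $(-\infty,t]\subseteq I_1$. Apply the induction hypothesis to the marginal $\nu'$ of $\nu$ on the last $d-1$ coordinates. It provides at most $\binom{m-1}{d-1}$ pairs $(L',U')$, and the pairs $L:=(-\infty,t]\times L'$, $U:=\R\times U'$ enclose these orthants. Since $\nu$ vanishes on $\{x_1>t\}$,
\[
\mu(U\setminus L)\le1+\nu(U\setminus L)=1+\nu'(U'\setminus L')\le d.
\]
By \eqref{eq:pascal} we have used at most $\binom md$ pairs.
\end{proof}

\subsection{Bounds for Unanchored Boxes}

By a \textbf{box} we now mean any product of $d$ intervals, which may be empty or unbounded.

\begin{corollary}\label{cor:boxes}
Let $\mu$ be a Borel probability measure on $\R^d$ and $0<\delta\le1$. There are at most $\binom{\lceil2d/\delta\rceil}{2d}$ pairs of boxes, each of weight at most $\delta$, such that every box is enclosed by one of them. For $d\ge2$ this number is at most
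\[
\frac{(2d)^{2d}}{(2d)!}\,\delta^{-2d}.
\]
\end{corollary}

\begin{proof}
We use the standard embedding $T\colon\R^d\to\R^{2d}$, $T(x):=(x,-x)$. The boxes in $\R^d$ are exactly the preimages under $T$ of the orthants in $\R^{2d}$. Apply Theorem~\ref{thm:measure} to the image measure $\mu\circ T^{-1}$ and take preimages of the pairs. The last assertion is Remark~\ref{rem:amgm} in dimension $2d$.
\end{proof}

\begin{remark}
For Lebesgue measure on $[0,1]^d$, the bracketing number of unanchored boxes is estimated in \cite{Gne08,Gne24} by $\Nb(d,\delta/2)^2$. For $d\ge3$, Theorem~\ref{thm:Gne} turns this into $\frac{(2d)^{2d}}{(d!)^2}\delta^{-2d}$. The bound of Corollary~\ref{cor:boxes} is smaller by the factor $\binom{2d}{d}$.
\end{remark}

\section{Future Research}

For Lebesgue measure, the factor $d^d/d!$ can be replaced by $1+o(1)$ as $\delta\to0$, see \cite{Suz26}. We do not know the optimal factor for the worst measure in Theorem~\ref{thm:measure}. It would also be worthwhile to insert Theorem~\ref{thm:measure} and Corollary~\ref{cor:boxes} into the chaining arguments of \cite{Ais11,GPW21,Suz26}, with the aim of obtaining small explicit constants for the star-discrepancy with respect to general measures and for the extreme discrepancy.

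\end{document}
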